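\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Compactness and dissipation for generalized SQG]{A short proof that Hamiltonian compactness prevents anomalous dissipation for the generalized SQG equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the inviscid limit of the forced generalized Surface Quasi-Geostrophic equation with arbitrary fractional dissipation. De Rosa and Yuzbasioglu have shown that strong compactness in the Hamiltonian norm excludes anomalous dissipation of the Hamiltonian. We give a short and self-contained proof of their theorem. Its technical core is a higher-order bound, which they obtain by two different arguments according to the strength of the dissipation. Here it follows, in all regimes, from one time-weighted $L^2$ identity. The same computation requires less time integrability of the force.
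\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,1]$, $\gamma\in(0,\infty)$ and $T\in(0,\infty)$. This note is about the system
\begin{equation}\label{gsqg}\tag{gSQG$_\nu$}
\left\{\begin{array}{l}
\partial_t\theta^\nu+u^\nu\cdot\nabla\theta^\nu+\nu(-\Delta)^\gamma\theta^\nu=f^\nu\\
u^\nu=\nabla^\perp(-\Delta)^{-\alpha}\theta^\nu\\
\theta^\nu(\cdot,0)=\theta^\nu_0
\end{array}\right.
\end{equation}
on $\T^2\times[0,T]$, as the viscosity $\nu\in(0,1)$ tends to zero along a sequence. Data, forces and solutions are real-valued and have zero spatial mean. Smooth solutions obey the two balances
\begin{align}
\frac12\frac{d}{dt}\|\theta^\nu\|^2_{\dot H^{-\alpha}}+\nu\|\theta^\nu\|^2_{\dot H^{\gamma-\alpha}}&=\langle f^\nu,\theta^\nu\rangle_{\dot H^{-\alpha}},\label{ham}\\
\frac12\frac{d}{dt}\|\theta^\nu\|^2_{L^2}+\nu\|\theta^\nu\|^2_{\dot H^{\gamma}}&=\langle f^\nu,\theta^\nu\rangle_{L^2}.\label{L2}
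\end{align}
The first one governs the Hamiltonian $\|\theta^\nu\|^2_{\dot H^{-\alpha}}$. One speaks of anomalous dissipation when the time integral of its viscous term does not vanish with $\nu$.

For the Navier--Stokes equations, that is $\alpha=\gamma=1$, Lanthaler, Mishra and Par\'es-Pulido \cite{LMP} showed that strong compactness of the velocities rules this out. Their result followed the work \cite{CLLS} on $L^p$ vorticities, and it was extended to forced flows in \cite{JLLL}. De Rosa, Latocca and Park \cite{DLP} treated $\alpha=\gamma=\frac12$ without force. The general case is the main theorem of De Rosa and Yuzbasioglu \cite[Theorem 1.1]{DY}, which we prove again here, under a weaker assumption on the force. Set
\begin{equation}\label{exponents}
\sigma:=\frac{\alpha}{\gamma},\qquad \beta:=\min\{\alpha,\gamma\},\qquad p:=\frac{2\gamma}{2\gamma-\beta}\in(1,2].
\end{equation}
As in \cite{DY}, we work with weak solutions obtained by regularizing the equation. We call them \emph{approximable} (see Definition \ref{D:approx}), and they exist for all the data considered below.

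\begin{theorem}[Compactness \& dissipation]\label{T:main}
Let $\alpha\in(0,1]$ and $\gamma\in(0,\infty)$. Suppose that
\begin{itemize}
\item[$(i)$] $\{\theta^\nu_0\}_\nu$ is relatively compact in $\dot H^{-\alpha}(\T^2)$;
\item[$(ii)$] $\{f^\nu\}_\nu$ is bounded in $L^p([0,T];\dot H^{-\beta}(\T^2))$.
\end{itemize}
Let $\theta^\nu$ be approximable solutions to \eqref{gsqg} or, more generally, Leray solutions such that
\begin{equation}\label{hob}
M_\delta:=\sup_\nu\,\nu^{1+\sigma}\int_\delta^T\|\theta^\nu\|^2_{\dot H^\gamma}\,dt<\infty\qquad\forall\delta\in(0,T).
\end{equation}
If $\{\theta^\nu\}_\nu$ is relatively compact in $L^2([0,T];\dot H^{-\alpha}(\T^2))$, then
\begin{equation}\label{nodiss}
\lim_{\nu\to0^+}\nu\int_0^T\|\theta^\nu\|^2_{\dot H^{\gamma-\alpha}}\,dt=0.
\end{equation}
\end{theorem}

This statement contains \cite[Theorem 1.1]{DY}. Indeed, the solutions constructed in \cite[Proposition 2.8]{DY} are approximable (see Remark \ref{R:DY}), and the forces there are bounded in $L^{1+\sigma}_t\dot H^{-\alpha}_x$ if $\alpha\le\gamma$ and in $L^\infty_t\dot H^{-\gamma}_x$ if $\alpha>\gamma$. In the first case $(ii)$ asks for the time exponent $\frac{2}{2-\sigma}\le1+\sigma$, with strict inequality when $\alpha<\gamma$. In the second case it asks for $2$ in place of $\infty$. The second theorem of \cite{DY}, on global existence for the inviscid equation, is not discussed here.

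Most of the work in \cite{DY} goes into \eqref{hob}. For $\alpha\le\gamma$ it is deduced from a space-time $L^2$ bound, which is available because $\dot H^{\gamma-\alpha}\subset L^2$. For $\alpha>\gamma$ it comes from a nonlinear differential inequality, studied through a trapping threshold and a comparison principle. We replace both arguments by one computation: multiply \eqref{L2} by $t(\nu t)^\sigma$ and absorb the derivative of this weight, frequency by frequency, into the dissipation. Once this is done, positive times are handled by a scalar inequality and short times by the convexity of the Hamiltonian. The proof needs no distinction of cases, no Gr\"onwall or comparison argument, and no energy equality for the weak solutions.

Absorbing a polynomial time weight in this way is Schonbek's Fourier splitting method \cite{Sch}, designed for large-time decay and applied to quasi-geostrophic equations in \cite{CW}. The linear weight $t$ already appears in \cite{DLP}, where $\sigma=1$, and in the case $\alpha\le\gamma$ of \cite{DY}. The plan of treating $(0,\delta)$ through the low modes of the data and $(\delta,T)$ through \eqref{hob} is taken from \cite{DP,DLP,DY}. Our contribution is the observation that the power $t^{1+\sigma}$ closes the forced estimate for all $\alpha$ and $\gamma$, together with the shorter execution of the other steps.

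\subsection*{Organization of the paper} After the notation and an outline, Section \ref{S:weak} constructs the solutions and proves \eqref{hob}. Section \ref{S:proof} contains the proof of Theorem \ref{T:main}, its frequency-dependent form, and an example on the role of $(ii)$.

\section{From compactness to vanishing dissipation}

\subsection{Notation}
We write $g=\sum_{n}\hat g(n)e^{in\cdot x}$, where all frequencies range over $\Z^2\setminus\{0\}$, and abbreviate
\[
\langle g,h\rangle_s:=\sum_n|n|^{2s}\hat g(n)\overline{\hat h(n)},\qquad \|g\|_s^2:=\|g\|^2_{\dot H^s}=\langle g,g\rangle_s.
\]
The part of $g$ with frequencies $|n|>N$ is denoted by $g_{>N}$. Throughout, $K$ is a number such that
\begin{equation}\label{K}
\|\theta_0^\nu\|_{-\alpha}+\|f^\nu\|_{L^p([0,T];\dot H^{-\beta})}<K.
\end{equation}
Constants $C$ depend only on $\alpha,\gamma,T,K$, and never on $\nu$. Any further dependence is shown by a subscript.

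\subsection{The idea of the proof}
Take $f^\nu=0$, and put $e_n:=|n|^{-2\alpha}|\hat\theta^\nu(n,t)|^2$ and $z_n:=\nu t|n|^{2\gamma}$. The Hamiltonian is $\sum_ne_n$, the dissipation rate is $t^{-1}\sum_nz_ne_n$, and \eqref{L2} can be rewritten as
\[
\frac{d}{dt}\Big(t\sum_nz_n^\sigma e_n\Big)=\sum_n\big((1+\sigma)z_n^\sigma-2z_n^{1+\sigma}\big)e_n.
\]
Whatever the value of $\sigma$, the highest power has the good sign. Hence the moment $\sum_nz_n^{1+\sigma}e_n$ is bounded in $L^1([0,T])$. Compactness concentrates the mass $e_n$ near $z_n=0$, so the first moment tends to zero. This settles positive times. Near $t=0$ the Hamiltonian sits on finitely many modes, up to a small error, and these have no time to change.

\subsection{Weak solutions and the higher-order bound}\label{S:weak}
In this subsection $\nu$ is fixed and we omit it from the superscripts. For smooth $g$ let $B(g):=\nabla^\perp(-\Delta)^{-\alpha}g\cdot\nabla g$. The field $\nabla^\perp(-\Delta)^{-\alpha}g$ is divergence-free and orthogonal to $\nabla(-\Delta)^{-\alpha}g$, so an integration by parts gives
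\begin{equation}\label{cancel}
\langle B(g),g\rangle_0=\langle B(g),g\rangle_{-\alpha}=0.
\end{equation}
After symmetrization, the $n$-th Fourier coefficient of $B(g)$ is
\[
B_n(g):=\sum_{l+m=n}b(l,m)\hat g(l)\hat g(m),\qquad b(l,m):=\tfrac12(l^\perp\cdot m)\big(|m|^{-2\alpha}-|l|^{-2\alpha}\big).
\]
The next lemma is an elementary form of the commutator structure used in \cite{Res,Mar,IM}.

\begin{lemma}[The nonlinearity]\label{L:B}
Each $B_n$ is a continuous quadratic form on $\dot H^{-\alpha}(\T^2)$, and $|B_n(g)|\le2|n|^3\|g\|^2_{-\alpha}$.
\end{lemma}

\begin{proof}
Let $l+m=n$ and, by symmetry, $|l|\le|m|$. We have $|l^\perp\cdot m|=|l^\perp\cdot n|\le|l||n|$, while the mean value theorem gives $|l|^{-2\alpha}-|m|^{-2\alpha}\le2|n||l|^{-2\alpha-1}$. Since also $|m|\le|l|+|n|\le2|l||n|$, we obtain
\[
|b(l,m)|\le|n|^2|l|^{-2\alpha}\le2|n|^3|l|^{-\alpha}|m|^{-\alpha}.
\]
The Cauchy--Schwarz inequality concludes the proof.
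\end{proof}

\begin{definition}[Leray solutions]\label{D:leray}
A weakly continuous map $\theta:[0,T]\to\dot H^{-\alpha}(\T^2)$ is a Leray solution to \eqref{gsqg} if, for every $n$ and every $t\in[0,T]$,
\begin{gather}
\hat\theta(n,t)=\hat\theta_0(n)+\int_0^t\big(\hat f(n)-B_n(\theta)-\nu|n|^{2\gamma}\hat\theta(n)\big)\,d\tau,\label{weak}\\
\frac12\|\theta(t)\|^2_{-\alpha}+\nu\int_0^t\|\theta\|^2_{\gamma-\alpha}\,d\tau\le\frac12\|\theta_0\|^2_{-\alpha}+\int_0^t\langle f,\theta\rangle_{-\alpha}\,d\tau.\label{energy}
\end{gather}
\end{definition}

This is the usual notion \cite[Definition 2.5]{DY}, tested against $e^{-in\cdot x}$. The commutator form used there and $B$ are both continuous on $\dot H^{-\alpha}$, and they agree on smooth functions.

Since $\beta\le\alpha$, H\"older's inequality and \eqref{K} give $\int_s^t\|f\|_{-\alpha}\,d\tau\le K|t-s|^{1-1/p}$. By \eqref{energy}, the number $A:=\sup_t\|\theta(t)\|_{-\alpha}$ then satisfies $A^2\le C+CA$. Thus $A\le C$, and \eqref{energy}, \eqref{weak} and Lemma \ref{L:B} yield
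\begin{equation}\label{basic}
\sup_{t\in[0,T]}\|\theta(t)\|^2_{-\alpha}+\nu\int_0^T\|\theta\|^2_{\gamma-\alpha}\,dt\le C,\qquad|\hat\theta(n,t)-\hat\theta(n,s)|\le C_n|t-s|^{1-1/p}.
\end{equation}

\begin{definition}[Approximable solutions]\label{D:approx}
We call $\theta$ an approximable solution to \eqref{gsqg} if it is the distributional limit of smooth zero-mean solutions on $\T^2\times[0,T]$ of
\begin{equation}\label{approx}
\partial_t\theta_j+J_jB(J_j\theta_j)+\nu(-\Delta)^\gamma\theta_j=f_j,\qquad\theta_j(0)=J_j\theta_0.
\end{equation}
Here $f_j\to f$ in $L^p([0,T];\dot H^{-\beta}(\T^2))$, and the $J_j$ are Fourier multipliers whose symbols are even, take values in $[-1,1]$ and tend to $1$ pointwise.
\end{definition}

\begin{remark}\label{R:DY}
The solutions in \cite[Proposition 2.8]{DY} are built as limits of \eqref{approx}, with $J_j$ a radial mollifier and $f_j$ a space-time mollification of $f$. As $p<\infty$, these $f_j$ converge in the required norm. Hence the restriction of every such solution to $[0,T]$ is approximable.
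\end{remark}

\begin{proposition}[Higher-order bound]\label{P:hob}
Let $\nu\in(0,1)$ and assume \eqref{K}. Approximable solutions exist. Each of them is, up to a null set of times, a Leray solution, and it satisfies
\begin{equation}\label{weighted}
\sup_{t\in(0,T]}t(\nu t)^\sigma\|\theta(t)\|_0^2+\int_0^T(\nu t)^{1+\sigma}\|\theta(t)\|^2_\gamma\,dt\le C.
\end{equation}
\end{proposition}

\begin{proof}
Consider any sequence as in \eqref{approx}. Discarding finitely many terms, we may assume that its data satisfy \eqref{K}. Since $J_j$ is self-adjoint for every $\langle\cdot,\cdot\rangle_s$, the cancellations \eqref{cancel} show that $\theta_j$ obeys \eqref{ham} and \eqref{L2} with force $f_j$. The bounds \eqref{basic} then hold for $\theta_j$, with the same proof.

\underline{\textsc{Step 1}}: The weighted estimate.

We prove \eqref{weighted} for $\theta_j$, dropping the index $j$. Set
\[
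w(t):=t(\nu t)^\sigma,\qquad X:=\sqrt w\,\|\theta\|_0,\qquad Y:=\sqrt{\nu w}\,\|\theta\|_\gamma,\qquad S^2:=\sup_{[0,T]}X^2+\int_0^TY^2\,dt.
\]
We have to show that $S$, which is finite by smoothness, is at most $C$. By \eqref{L2},
\begin{equation}\label{identity}
\frac{d}{dt}X^2+2Y^2=(1+\sigma)(\nu t)^\sigma\|\theta\|_0^2+2w\langle f,\theta\rangle_0.
\end{equation}
For $z\ge0$ we have $(1+\sigma)z^\sigma\le z^{1+\sigma}+\sigma^\sigma$, because $(1+\sigma)z^\sigma-z^{1+\sigma}$ is maximal at $z=\sigma$. Take $z=\nu t|n|^{2\gamma}$, multiply by $|n|^{-2\alpha}|\hat\theta(n,t)|^2$ and sum over $n$. Since $\gamma\sigma=\alpha$, this gives
\begin{equation}\label{splitting}
(1+\sigma)(\nu t)^\sigma\|\theta\|_0^2\le Y^2+\sigma^\sigma\|\theta\|^2_{-\alpha}\le Y^2+C.
\end{equation}
For the force, let $r:=\beta/\gamma=\min\{\sigma,1\}$, so that $\nu^{-r}w\le T^{1+\sigma}$. By interpolation,
\begin{equation}\label{force}
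w|\langle f,\theta\rangle_0|\le w\|f\|_{-\beta}\|\theta\|_0^{1-r}\|\theta\|_\gamma^r=\sqrt{\nu^{-r}w}\,\|f\|_{-\beta}X^{1-r}Y^r\le C\|f\|_{-\beta}S^{1-r}Y^r.
\end{equation}
Insert \eqref{splitting} and \eqref{force} into \eqref{identity}, and integrate from $t=0$, where $X$ vanishes. As $\frac1p+\frac r2=1$, H\"older's inequality gives $S^2\le C+CS$. Therefore $S\le C$.

\underline{\textsc{Step 2}}: Passage to the limit.

By \eqref{basic} and the Arzel\`a--Ascoli theorem, along a subsequence every coefficient $\hat\theta_j(n,\cdot)$ converges uniformly on $[0,T]$. The limits are the coefficients of a bounded, hence weakly continuous, map $\theta:[0,T]\to\dot H^{-\alpha}$. Again by \eqref{basic},
\[
\int_0^T\|(\theta_j)_{>N}\|^2_{-\alpha}\,dt\le C\nu^{-1}N^{-2\gamma}.
\]
So $\theta_j$ and $J_j\theta_j$ converge to $\theta$ in $L^2([0,T];\dot H^{-\alpha})$ and, being bounded, in $L^q([0,T];\dot H^{-\alpha})$ for all $q<\infty$. Lemma \ref{L:B} now gives \eqref{weak}. The work $\int_0^t\langle f_j,\theta_j\rangle_{-\alpha}\,d\tau$ converges as well, and \eqref{energy} and \eqref{weighted} follow by Fatou's lemma. If the original sequence has a distributional limit, that limit equals $\theta$.

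It remains to exhibit one sequence as in \eqref{approx}. Let $J_j$ be the projection onto $|n|\le j$, and choose smooth $f_j=J_jf_j$ converging to $f$. Then \eqref{approx} is a finite system of ODEs, whose solution exists on all of $[0,T]$ by \eqref{basic}.
\end{proof}

\begin{remark}\label{R:equality}
Although we do not need it, the energy equality of \cite{DY} is recovered by the argument given there. Fix $s>0$. By Step 1, the tails $(\theta_j)_{>N}$ are $O(N^{-\alpha})$ in $C([s,T];\dot H^{-\alpha})\cap L^2([s,T];\dot H^{\gamma-\alpha})$, uniformly in $j$. Thus $\theta_j\to\theta$ in this space, and the integrated form of \eqref{ham} holds on $[s,t]$. Weak continuity and \eqref{energy} imply $\theta(s)\to\theta_0$ strongly as $s\to0^+$. Hence $\theta\in C([0,T];\dot H^{-\alpha})$ and \eqref{energy} is an equality.
\end{remark}

\subsection{Absence of anomalous dissipation}\label{S:proof}
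The maps $g\mapsto g_{>N}$ are contractions that converge strongly to zero as $N\to\infty$, both on $\dot H^{-\alpha}$ and on $L^2([0,T];\dot H^{-\alpha})$. They therefore converge uniformly on relatively compact sets. This is the only way in which compactness is used.

\begin{proof}[Proof of Theorem \ref{T:main}]
By $(i)$ and $(ii)$, the bound \eqref{K} holds with $K$ independent of $\nu$. By Proposition \ref{P:hob}, approximable solutions are Leray solutions that satisfy \eqref{hob} with $M_\delta\le C\delta^{-1-\sigma}$. So it suffices to consider Leray solutions satisfying \eqref{hob}. Let $\delta\in(0,T)$.

\underline{\textsc{Step 1}}: Short times.

We combine \eqref{energy} with the convexity inequality $\frac12\|a\|^2-\frac12\|b\|^2\le\langle a,a-b\rangle$. Splitting the resulting inner product at frequency $N$ and using \eqref{basic}, we get
\begin{equation}\label{short}
\nu\int_0^\delta\|\theta^\nu\|^2_{\gamma-\alpha}\,dt\le\langle\theta_0^\nu,\theta_0^\nu-\theta^\nu(\delta)\rangle_{-\alpha}+C\delta^{1-1/p}\le C\|(\theta^\nu_0)_{>N}\|_{-\alpha}+C_N\delta^{1-1/p}.
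\end{equation}

\underline{\textsc{Step 2}}: Positive times.

For $\eta\in(0,1)$ and $z\ge0$ we have
\[
z\le\eta+\eta^{-1}\mathbf 1_{\{z>\eta\}}+\eta^\sigma z^{1+\sigma},
\]
the three terms taking care of $z\le\eta$, of $\eta<z\le\eta^{-1}$ and of $z>\eta^{-1}$. Take $z=\nu|n|^{2\gamma}$, multiply by $|n|^{-2\alpha}|\hat\theta^\nu(n,t)|^2$, sum over $n$ and integrate over $(\delta,T)$. With $N_{\nu,\eta}:=(\eta/\nu)^{\frac1{2\gamma}}$, the bounds \eqref{basic} and \eqref{hob} give
\begin{equation}\label{long}
\nu\int_\delta^T\|\theta^\nu\|^2_{\gamma-\alpha}\,dt\le C\eta+\eta^{-1}\int_0^T\|\theta^\nu_{>N_{\nu,\eta}}\|^2_{-\alpha}\,dt+\eta^\sigma M_\delta.
\end{equation}
As $\nu\to0^+$ we have $N_{\nu,\eta}\to\infty$, so the middle term vanishes by the compactness of $\{\theta^\nu\}_\nu$. Add \eqref{short} and \eqref{long}, and let first $\nu\to0^+$, then $\eta\to0^+$, and then $\delta\to0^+$. We are left with
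\[
\limsup_{\nu\to0^+}\nu\int_0^T\|\theta^\nu\|^2_{\gamma-\alpha}\,dt\le C\sup_\nu\|(\theta_0^\nu)_{>N}\|_{-\alpha}.
\]
By $(i)$, the right-hand side tends to zero as $N\to\infty$.
\end{proof}

The proof also gives the refinement \cite[Theorem 2.13]{DY}.

\begin{theorem}[Compactness at the dissipative scale]
Assume $(i)$ and $(ii)$, and let $\theta^\nu$ be approximable solutions, or Leray solutions satisfying \eqref{hob}. Then \eqref{nodiss} holds if and only if
\begin{equation}\label{scale}
\lim_{\nu\to0^+}\int_0^T\|\theta^\nu_{>N_{\nu,\eta}}\|^2_{-\alpha}\,dt=0\qquad\forall\eta>0.
\end{equation}
\end{theorem}

\begin{proof}
The compactness of $\{\theta^\nu\}_\nu$ entered the previous proof only through \eqref{scale}. The converse follows from $\eta\|g_{>N_{\nu,\eta}}\|^2_{-\alpha}\le\nu\|g\|^2_{\gamma-\alpha}$.
\end{proof}

\begin{remark}
Boundedness of the forces in $L^1([0,T];\dot H^{-\alpha})$ cannot replace $(ii)$, a possibility left open in \cite[Remark 3.4]{DY}. Take $0\ne\phi\in C_c^\infty((0,1))$ and integers $k=k_\nu$ such that $\lambda:=\nu k^{2\gamma}\to\infty$. The shear
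\[
\theta^\nu(x,t):=\phi\big(\lambda(t-T/2)\big)\,k^\alpha\cos(kx_1)
\]
has $B(\theta^\nu)=0$. It is thus a smooth, approximable solution with zero initial datum and force $f^\nu=\lambda(\phi'+\phi)(\lambda(t-T/2))\,k^\alpha\cos(kx_1)$. These forces are bounded in $L^1([0,T];\dot H^{-\alpha})$, and $\theta^\nu\to0$ in $L^2([0,T];\dot H^{-\alpha})$. Yet the total dissipation equals $\frac12\int_0^1\phi^2$ as soon as $\lambda\ge2/T$.
\end{remark}

\end{document}
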